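# Universal dynamics and the onset of hyperchaos in a three-dimensional quadratic map at every small coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional quadratic map for which three positive Lyapunov exponents have been observed numerically. Its normal form is $u_{n+3}=a-u_n^2+bu_{n+2}$. We prove that for every sufficiently small $b\neq0$, varying $a$ alone produces renormalized iterates close to any prescribed composition of diffeomorphisms and folds of $\mathbb R^3$. This happens near every chaotic parameter of the quadratic family outside the windows of period divisible by three. It follows that each such one-parameter diagram has intervals on which any prescribed number of physical measures with three positive exponents coexist. Finally, the onset of this kind of hyperchaos converges to the Feigenbaum parameter as $b\to0$.

## 1 Introduction

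Following Rössler [1], an attractor is called hyperchaotic when it has at least two positive Lyapunov exponents. A non-invertible map may have as many positive exponents as variables. Muni [2] found this behaviour numerically in a three-dimensional quadratic map taken from [3]. He followed period-doubling and torus-doubling routes to it and reported that it persists over wide parameter intervals. Routes to two positive exponents in invertible maps are described in [4].

Proofs are difficult because a trapping region with expansion in all directions must be folded, and the folds destroy derivatives. Viana [5] constructed open sets of such maps near skew products over an expanding circle map, and a general criterion for their invariant densities is given in [6]. These results do not apply directly to the map of [2], whose variables are coupled in a cycle and all pass through folds. For weakly coupled quadratic maps, Buzzi [7] obtained positive exponents for measures of maximal entropy, which need not describe typical orbits. The planar analogue of the map has a special parameter with two positive exponents [8].

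Another line of work shows that renormalized iterates can approximate arbitrary dynamics. It goes back to Turaev [9]; see also [10, 11]. Those constructions use perturbations with arbitrarily many parameters. Here the coupling is given and only one parameter is free.

We replace the missing parameters by integers. Near a saddle-node, the three interleaved subsequences of an orbit can run with large integer time lags. A weak coupling rotates the vector of lags, and the fractional parts of the rotated vector act as freely chosen controls.

The passage through the saddle-node is a version of the parabolic implosion of Lavaurs [12]; see [13, 14] for two-dimensional and non-autonomous versions. We generate diffeomorphisms by the Lie-algebra method of Andersén and Lempert [15], which is related to the method of [11]. Our model attractor is a variant of Viana's, analysed with Dolgopyat's technique of iterating curves [16].

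This paper establishes three results.

- At **every** small nonzero coupling, the one-parameter family approximates every composition of diffeomorphisms and folds.
- At every such coupling, arbitrarily many physical measures with three positive exponents coexist on parameter intervals spread throughout the chaotic range.
- The onset of three positive exponents tends to the Feigenbaum parameter as the coupling vanishes.

The statements are in §2. In §3 a renormalization creates a second coupling, and in §4 the two couplings produce a rotation. Universality is proved in §5, hyperchaos in §6, and the onset is located in §7.

## 2 The quadratic map and its hyperchaotic windows

The map of [2, 3] is

$$x_{n+1}=a_1x_n+a_2y_n+a_3y_n^2,\qquad y_{n+1}=b_1-b_2z_n,\qquad z_{n+1}=cx_n .$$

Put $\kappa=b_2c$, assume $\kappa a_3\ne0$, and set $u_n=\kappa(a_3y_n+a_2/2)$. Since $y_{n+2}=b_1-\kappa x_n$, the map is affinely conjugate to

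$$F_{a,b}(u_0,u_1,u_2)=(u_1,\;u_2,\;a-u_0^2+bu_2),$$

where

$$b=a_1,\qquad a=(1-a_1)\kappa\,(a_3b_1+a_2/2)+\kappa^2a_2^2/4 .$$

Varying $b_2$, as in [2], changes $a$ and keeps $b$ fixed. For $b=0$ the third iterate is the product of three copies of $f_a(x)=a-x^2$.

A **hyperchaotic measure** is a compactly supported, ergodic, absolutely continuous invariant probability measure with three positive Lyapunov exponents. Its basin has positive volume.

A **renormalized iterate** of a map $F$ on a closed ball $B$ is $h^{-1}\circ F^n\circ h|_B$, where $h$ is a real-analytic embedding of a larger ball. We say that $F$ **realizes** an open set $\mathcal U\subset C^\infty(B,\mathbb R^3)$ if some renormalized iterate of $F$ belongs to $\mathcal U$. The **fold** is the map $Q(x,y,z)=(x^2,y,z)$.

For $q\ge1$ let $g=f_a^q$, written in the coordinate $x$ or $-x$ so that $0$ is a local maximum. Let $\mathcal M_q$ be the set of $a$ for which:

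- $g(0)>0$, and $g'<0$ on $(0,g(0)]$;
- $g$ has a fixed point $p\in(0,g(0))$ of least period $q$ under $f_a$;
- $g^2(0)<-p$, and some iterate of $g$ sends $0$ to $p$.

Let $\mathcal M$ be the closure of the union of the $\mathcal M_q$ over all $q$ not divisible by $3$.

The set $\mathcal M_1$ contains the parameter $a\approx1.893$ at which $f_a^3(0)=-p$. Every renormalization window of period $q$ contains a parameter whose renormalization has the same kneading sequence [17]. Taking $q=2^k$ shows that the Feigenbaum parameter $a_\infty=1.4011\ldots$ belongs to $\mathcal M$. More generally, density of hyperbolicity [18] implies that $\mathcal M$ contains every $a\in[a_\infty,2]$ that has only repelling cycles and lies in no window of period divisible by $3$. This last description is not used in the proofs.

**Theorem 2.1 (universality).** Let $\Gamma$ be a finite composition of smooth diffeomorphisms of $\mathbb R^3$ and folds. Let $\mathcal U$ be an open neighbourhood of its restriction to a closed ball, and let $\eta>0$. There is $b_0>0$ with the following property. For every $0<|b|<b_0$ and every $a_0\in\mathcal M$, the map $F_{a,b}$ realizes $\mathcal U$ for all $a$ in some open subinterval of $(a_0-\eta,a_0+\eta)$.

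**Theorem 2.2 (hyperchaos).** Let $\ell\ge1$ and $\eta>0$. There is $b_0>0$ such that, for every $0<|b|<b_0$ and every $a_0\in\mathcal M$, the following hold for all $a$ in some open subinterval of $(a_0-\eta,a_0+\eta)$.

1. $F_{a,b}$ has at least $\ell$ distinct hyperchaotic measures.
2. Almost every point $z$ of some nonempty open set lies in the basin of a hyperchaotic measure and satisfies $\limsup_n \frac1n\log\|(DF_{a,b}^n(z))^{-1}\|<0$.

Both properties persist under small changes of $(a,b)$.

**Theorem 2.3 (onset).** Let $a_{\rm h}(b)$ be the infimum of those $a$ for which $F_{a,b}$ has a hyperchaotic measure. Then $a_{\rm h}(b)\to a_\infty$ as $b\to0$, $b\ne0$.

## 3 From a Misiurewicz parameter to a second coupling

Let $G_{a,\beta,\gamma}$ be the map of $\mathbb R^3$ defined by

$$u_{n+3}=a-u_n^2+\beta u_{n+2}+\gamma u_{n+1}.$$

We obtain maps of this family as limits of renormalized iterates of $F_{a,b}$.

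Fix $a_0\in\mathcal M_q$ with $3\nmid q$, and write $f=f_{a_0}$. The critical point is strictly preperiodic, so all cycles are repelling and $A=g'(p)<-1$. We use the transversality theorem [19, 20]:

$$\sum_{i\ge0}\frac1{(f^i)'(f(0))}\ne0. \tag{3.1}$$

Equivalently, the critical orbit crosses the continuation of $p$ with nonzero speed as $a$ varies.

Let $\psi$ be the inverse of $g|_{[0,g(0)]}$. Every fixed point of the increasing map $\psi^2$ is attracting, so $p$ is the only one. Hence $\psi^j(0)\to p$ and $\psi^j(-p)\to p$.

The second sequence, followed by $p$, is a homoclinic orbit that avoids the critical points of $g$. Compared with an orbit resting at $p$, it multiplies derivatives by

$$\chi=\prod_{j\ge0}\frac{g'(\psi^j(-p))}{g'(p)}<0 .$$

Indeed, the first factor is $-1$ and the others are positive.

Let $0\le r_0<q$ satisfy $3r_0\equiv-1 \pmod q$. Let $m$ be the average of $(f^{r_0})'$ over the $f$-cycle of $p$.

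**Lemma 3.1.** The parameters with $m\neq0$ are dense in $\mathcal M_q$.

*Proof.* By transversality, each point of $\mathcal M_q$ is a limit of other parameters whose critical orbits land on the points $\psi^j(-p)$. So $\mathcal M_q$ has no isolated points, and it suffices to show that $m$ has finitely many zeros.

For $q=1$ we have $m=1$. For $q=2$ the two points of the cycle have sum $1$, so $m=-1$.

For $q\ge4$, $m$ is a polynomial function on the curve of points of period $q$, which is irreducible [21]. For large $a$ there is a cycle with one point asymptotic to $-\sqrt a$ and the others to $\sqrt a$. On this cycle $qm\sim(-2\sqrt a)^{r_0}(q-2r_0)$. The congruence for $r_0$ gives $q\ne2r_0$, so $m$ does not vanish identically. ∎

**Proposition 3.2.** Let $a_0\in\mathcal M_q$ have $m\ne0$. Let $\mathcal L$ be the line $m_1\beta+m_2\gamma=0$ with $m_1\ne0$, let $\varepsilon_0>0$, and let $0\ne b_i\to0$. After passing to a subsequence, there is $(\beta,\gamma)\in\mathcal L$ with $0<|\gamma|<\varepsilon_0$ such that the following holds. For every $a'>0$ there are $a_i\to a_0$ for which iterates of $F_{a_i,b_i}$, in suitable affine charts, converge to $G_{a',\beta,\gamma}$ in $C^\infty$ on compact sets.

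*Proof.* We omit the index $i$. Consider periods $n=3r+1$ divisible by $q$, and put

$$K=b\,r\,m\,A^{\lfloor r/q\rfloor}.$$

For consecutive admissible values of $n$, $|K|$ grows by a factor tending to $|A|$. Given a small $K_0>0$, we can therefore choose $n\asymp\log(1/|b|)$ with $K_0/(2|A|)\le|K|\le K_0$. Pass to a subsequence on which $K\to K_*\ne0$.

*Step 1: a periodic orbit.* Fix $s,s'\in(0,1)$. Form an $n$-periodic pseudo-orbit $\bar z_j$ of $f$ as follows. It starts at $\bar z_0=0$ and follows the critical orbit to $p$. It makes the homoclinic excursion at the multiples of $q$ nearest to $sr$ and $(2+s')r$. It returns to $0$ along the points $\psi^j(0)$.

Its errors are $O(e^{-cn})$ for some $c>0$. For $1\le j\le k<n$, the product of the multipliers $-2\bar z_j,\dots,-2\bar z_k$ has modulus comparable to $|A|^{(k-j)/q}$. Let $\bar\Lambda$ be the product from $1$ to $n-1$.

An $n$-periodic sequence $u$, reindexed by $z_j=u_{3j}$, is an orbit of $F_{a,b}$ exactly when

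$$z_{j+1}=a-z_j^2+bz_{j+r+1},\qquad j\in\mathbb Z/n. \tag{3.2}$$

Fix $\xi\in\mathbb R$ and prescribe $z_0=\xi/\bar\Lambda$. We solve (3.2) for $z_1,\dots,z_{n-1}$ and $a$.

Linearize at the pseudo-orbit and $b=0$. The equations with $j=n-1,\dots,1$ are solved backwards by geometrically convergent sums. In the remaining equation, the coefficient of the variation of $a$ tends, up to sign, to (3.1). So the linearization has an inverse bounded in the supremum norm, uniformly in $n$. The inverse function theorem gives a solution within $O(|b|+e^{-cn})$ of $(\bar z,a_0)$.

Put $\alpha_j=-2z_j$, $D_j=\alpha_1\cdots\alpha_{j-1}$ and $\Lambda=D_n$. Products of consecutive $\alpha_j$ with $1\le j<n$ agree with those of the pseudo-orbit up to a factor $1+o(1)$. In particular $\alpha_0\Lambda\to-2\xi$.

*Step 2: rescaling.* Write the deviation from this orbit as $X/\Lambda$ at time $0$, and as $D_j/\Lambda^2$ times

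- $U_j$ at time $3j$, for $1\le j\le r+1$;
- $V_j$ at time $3j-n$, for $r+1\le j\le2r+1$;
- $W_j$ at time $3j-2n$, for $2r+1\le j\le n$.

In this chart $F_{a,b}^n$ sends $(X,W_{2r+1},V_{r+1})$ to $(W_n,V_{2r+1},U_{r+1})$. Define

$$h_j=b\,\alpha_{j+1}\cdots\alpha_{j+r}=O(1/r),\qquad 0\le j\le 2r.$$

The recurrence becomes

$$\begin{aligned}U_1&=\alpha_0\Lambda X-X^2+h_0V_{r+1},& U_{j+1}&=U_j+h_jV_{j+r+1}+\cdots,\\ V_{j+1}&=V_j+h_jW_{j+r+1}+\cdots,& W_{j+1}&=W_j+\cdots.\end{aligned}$$

The omitted terms are quadratic terms with coefficients $O(|D_j|/\Lambda^2)$ and, in the last equation, the term $b(D_{j-2r}/D_{j+1})U_{j-2r}$. The sum of the moduli of all these coefficients tends to zero. By Gronwall's inequality they are negligible, uniformly on compact subsets of $\mathbb C^3$. Up to $o(1)$, the return map is therefore

$$(X,W,V)\mapsto\bigl(W,\;V+H_2W,\;-2\xi X-X^2+H_1V+H_3W\bigr),$$

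where

$$H_1=\sum_{j=0}^rh_j,\qquad H_2=\sum_{j=r+1}^{2r}h_j,\qquad H_3=\sum_{j=0}^r\;\sum_{k=r+1}^{j+r}h_jh_k .$$

In the coordinates $(w_0,w_1,w_2)=(X,W,V+H_2W)$ this is the recurrence

$$w_3=-2\xi w_0-w_0^2+\beta w_2+\gamma w_1,\qquad \beta=H_1+H_2,\quad \gamma=-\sum_{k>j+r}h_jh_k .$$

Translation by $\xi$ turns it into $G_{a',\beta,\gamma}$ with $a'=\xi^2+(1-\beta-\gamma)\xi$. Every $a'>0$ is of this form.

*Step 3: the two couplings.* Let $H$ be the function on $[0,2]$ equal to $\chi$ on $[0,s)\cup(1+s',2]$ and to $1$ elsewhere. Apart from $o(r)$ values of $j$, the number $rh_j$ equals $K_*H(j/r)+o(1)$ times a $q$-periodic factor of mean $1$. Hence $\beta\to K_*I_1$ and $\gamma\to-K_*^2I_2$, where

$$I_1=\int_0^2H,\qquad I_2=\iint_{0<t<t'<1}H(t)H(1+t')\,dt\,dt'.$$

With $y=1-\chi>1$, integration gives

$$I_1=2-y(1+s-s'),$$

$$I_2=\tfrac12-y\bigl(s-\tfrac{s^2}2\bigr)-\tfrac y2(1-s'^2)+y^2\Bigl(s(1-s')-\tfrac12(s-s')_+^2\Bigr).$$

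The line $I_1=0$ meets the open unit square. Along it $I_2$ has second derivative $2y(1-y)\ne0$, so it contains a point with $I_2\ne0$.

Since $\partial_sI_1\ne0$, for small $K_0$ we can move $s$ slightly to solve $m_1I_1=m_2K_*I_2$. The limit $(\beta,\gamma)$ then lies on $\mathcal L$, and $0<|\gamma|=O(K_0^2)$. Convergence of derivatives follows from Cauchy's estimates. ∎

We now choose the line $\mathcal L$ so that the two couplings produce a pure rotation.

## 4 From a saddle-node to a rotation of time lags

Let $a_*=(3+108^{1/3})/4\approx1.9405$ be the saddle-node parameter that opens the period-four window. In this section $f=f_{a_*}$ and $g=f^4$. The saddle-node is nondegenerate and unfolds generically in $a$ [19].

Let $y_0,\dots,y_3$ be the cycle, with $y_0$ nearest to $0$. The even function $g$ increases from $g(0)>0$ to $a_*$ on its first branch to the right of $0$. Its graph touches the diagonal at $y_0$, its only fixed point on this branch. The immediate basin of $y_0$ is $(-y_0,y_0)$, and the iterates of a small right neighbourhood of $y_0$ cover $(y_0,a_*)$ monotonically.

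Let $\Phi_-$ and $\Phi_+$ be the real attracting and repelling Fatou coordinates at $y_0$, extended by the dynamics. They satisfy $\Phi_\pm\circ g=\Phi_\pm+1$. In the affine coordinate in which $g(v)=v+v^2+O(v^3)$, they satisfy $\Phi_\pm(v)=-(1+o(1))/v$ in complex petals.

The map $f$ sends $(y_0,a_*)$ diffeomorphically onto an interval containing $[-y_0,y_0]$. Hence

$$E=\Phi_-\circ f\circ\Phi_+^{-1}$$

is analytic on an interval $I$ corresponding to the immediate basin, and on its integer translates. It has three properties that we need.

- $E(s+1)=E(s)+1$.
- $E$ has a nondegenerate critical point $s_c\in I$, corresponding to $0$.
- At the left endpoint $s_*$ of $I$, with a constant $C_*>0$,

$$E(s_*+x)=(C_*+o(1))/x\qquad(x\to0,\ |\arg x|<\pi/4). \tag{4.1}$$

Near the periodic point $(y_0,y_3,y_2)$ of $G_{a_*,0,0}$, define the **incoming** and **outgoing** coordinates of $(u_0,u_1,u_2)$ by $s_j=\Phi_\mp(f^j(u_j))$. Write $\mathbf 1=(1,1,1)$ and $P(s_0,s_1,s_2)=(s_1,s_2,s_0)$. For the uncoupled map:

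- twelve iterates add $\mathbf 1$ to $s$;
- four iterates act by $s\mapsto Ps+(0,0,1)$;
- outgoing coordinates $s\in(I+\mathbb Z)^3$ lead in finite time to incoming coordinates $E(s)$, where $E$ acts on each entry.

We regard $s$ modulo $\mathbb Z\mathbf 1$ and use representatives deep in the petals. The differences $s_i-s_j$ are the time lags.

For nearby parameters, $v_k=u_{4k}-y_0$ gives local coordinates $(v_0,v_1,v_2)$, because the cycle avoids $0$. The fourth iterate becomes an analytic recurrence

$$v_{k+3}=\mathcal R(v_k,v_{k+1},v_{k+2}).$$

When $\beta=\gamma=0$, $\mathcal R$ depends only on its first argument.

**Lemma 4.1.** To first order in the parameters, at the origin, $\partial\mathcal R/\partial v_2=m_1\beta$ and $\partial\mathcal R/\partial v_1=m_2\gamma$, with $m_1m_2\ne0$.

*Proof.* Put $\alpha_j=-2y_j$. The first-order effect of the couplings on $u_{12}$ is

$$\beta(\alpha_1\alpha_2\alpha_3u_2+\alpha_2\alpha_3u_5+\alpha_3u_8+u_{11})+\gamma(\alpha_1\alpha_2\alpha_3u_1+\alpha_2\alpha_3u_4+\alpha_3u_7+u_{10}).$$

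Differentiating along the uncoupled orbit with respect to $u_8$ and $u_4$ gives

$$m_1=\alpha_0+\alpha_1+\alpha_2+\alpha_3,\qquad m_2=(\alpha_0+\alpha_2)(\alpha_1+\alpha_3).$$

Let $S=y_0+y_2$ and $S'=y_1+y_3$. Then $y_1-y_3=-(y_0-y_2)S$ and $y_2-y_0=-(y_1-y_3)S'$. Thus $SS'=-1$ and $m_2=-4$.

If $m_1=0$, then $S'=-S$ and $S^2=1$. It follows that $y_0^2+y_2^2=y_1^2+y_3^2$. Applying $f$ gives $S'=S$, a contradiction. ∎

From now on $\mathcal L$ is the line $m_1\beta+m_2\gamma=0$ with these constants. A *rotation* means a rotation of $\mathbb R^3$ about $\mathbf 1$. Put $e=(0,\frac13,\frac23)$.

**Lemma 4.2.** Fix a rotation $M$, a number $\sigma\in\mathbb R$, a compact set $\mathcal K\subset\mathbb C^3$ and $\nu>0$. For all sufficiently small nonzero $(\beta,\gamma)\in\mathcal L$ there is $a=a_*+O(|\gamma|)$ with the following property. Some iterate of $G_{a,\beta,\gamma}$, read from incoming to outgoing coordinates, is $\nu$-close on $\mathcal K$ to

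$$s\mapsto Ms+w,\qquad w=e-Me+\sigma\mathbf 1 .$$

*Proof.* Put $\varepsilon=|\gamma|$, $l=m_2\gamma$ and $\hat g(v)=\mathcal R(v,v,v)$. After translating $v$ by $O(\varepsilon)$ and rescaling it,

$$\hat g(v)=v+\delta+v^2+O(v^3).$$

By generic unfolding, $\delta$ can be given any positive value of order $\varepsilon^2$ by choosing $a=a_*+O(\varepsilon)$. With $\varrho=|v_k|+\varepsilon$, Lemma 4.1 gives

$$v_{k+3}=\hat g(v_k)+(v_{k+1}-v_k)\bigl(l+O(\varepsilon\varrho)\bigr)-(v_{k+2}-v_k)\bigl(l+O(\varepsilon\varrho)\bigr), \tag{4.2}$$

provided $v_{k+1},v_{k+2}=O(\varrho)$.

The antisymmetric matrix $P-P^2$ generates the rotations. Choose $t\ne0$, of the same sign as $l$, with $\exp(t(P-P^2))=M$. Take $\delta=(1+o(1))(\pi l/t)^2$.

Define the vector field

$$Y(v)=(\hat g(v)-v)\bigl(1-\tfrac12(\hat g'(v)-1)\bigr).$$

For small real $v$ we have $Y\asymp\varrho^2$ and $Y'=O(\varrho)$. Let $\varphi'=Y(\varphi)$, $\varphi(0)=0$. For a small $\eta>0$, define $\tau_\pm$ by $\varphi(\tau_\pm)=\pm\eta$. For fixed $\eta$,

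$$\tau_+-\tau_-=(1+o(1))\,\pi/\sqrt\delta\qquad(\varepsilon\to0).$$

Fix a large constant $R_0$. Since $(\log Y(\varphi))'=Y'(\varphi)$, for small $\eta$ the solution extends to the complex $R_0$-neighbourhood of $[\tau_-,\tau_+]$. There $Y(\varphi)$ changes by a factor $1+O(\varrho)$ over bounded distances. Taylor's formula gives

$$\hat g(\varphi(\tau))=\varphi(\tau+1)+O(Y\varrho^2).$$

Write $v_k=\varphi(\tau_k)$. As long as the imaginary parts of the $\tau_k$ and the differences of consecutive $\tau_k$ stay bounded, (4.2) yields

$$\tau_{k+3}=\tau_k+1+l(\tau_{k+1}-\tau_{k+2})+O(\varrho^2).$$

The vectors $S^{(n)}=(\tau_{3n},\tau_{3n+1},\tau_{3n+2})-e-n\mathbf 1$ therefore satisfy

$$S^{(n+1)}=\bigl(\mathrm{Id}+l(P-P^2)\bigr)S^{(n)}-\tfrac l3\mathbf 1+O(\varrho^2). \tag{4.3}$$

The errors over the whole passage add up to $O(\int Y(\varphi)\,d\tau)=O(\eta)$.

A number of iterates depending only on $\eta$ and $\mathcal K$ brings the points of $\mathcal K$ to $\tau_k=\tau_-+O(1)$. The bound in this $O(1)$ depends only on $\mathcal K$. The matrix in (4.3) fixes $\mathbf 1$ and has norm $1+O(\varepsilon^2)$, and the passage takes $O(1/\varepsilon)$ steps. Induction shows that the differences and imaginary parts remain bounded in terms of $\mathcal K$, if $R_0$ is large and then $\eta$ is small.

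Take $n=\tau_+-\tau_-+O(1)$, so that $nl\to t$. By (4.3), the passage sends the initial vector $\tau$ to

$$M(\tau-e)+e+(n-t/3)\mathbf 1+O(\eta)+o(1).$$

Near $v=\pm\eta$, both $\Phi_\pm'$ and $1/Y$ equal $(1+o(1))v^{-2}$, as first $\varepsilon\to0$ and then $\eta\to0$. In Fatou coordinates the passage is therefore $s\mapsto M(s-e)+e+\sigma'\mathbf 1+o(1)$, with

$$\sigma'=n-t/3-(\tau_+-\tau_-)+\Phi_+(\eta)-\Phi_-(-\eta).$$

A relative change of $\delta$ of size $o(1)$ makes $\sigma'\equiv\sigma\pmod 1$. Finitely many further iterates reach the chosen outgoing representative. Choosing first $\eta$ and then $\varepsilon$ small proves the lemma. ∎

Thus an excursion followed by a passage acts as $s\mapsto ME(s)+w$. The next section exploits the fact that $E$ commutes with all integer translations.

## 5 From time lags to arbitrary folded maps

Call a smooth map $\Gamma$ **reachable** if the following holds for every closed ball $B$ in its domain and every open neighbourhood $\mathcal U$ of $\Gamma|_B$. For all sufficiently small nonzero $(\beta,\gamma)\in\mathcal L$, some $G_{a,\beta,\gamma}$ with $a>0$ realizes $\mathcal U$. This property is preserved by affine conjugacy and by $C^\infty$ limits on compact sets.

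Write $\Sigma s$ for the sum of the entries of $s$, and $\omega=e^{2\pi i/3}$. Identify the plane $\Sigma s=0$ with $\mathbb C$ so that its integer points form $\Omega=\mathbb Z[\omega]$ and $P$ acts as multiplication by $\bar\omega$.

**Lemma 5.1 (free controls).** Let $N$ be a power of $3$ and $J$ an integer. Let $M_*$ be the rotation acting as $\lambda_*=\exp\bigl(2\pi i(3J+1)/(3N)\bigr)$. Put $M_n=M_*$ for $0\le n<N-1$ and $M_{N-1}=PM_*$. Suppose that $\sigma\in\mathbb R$ and $o_0,\dots,o_{N-1}\in\mathbb R^3$ satisfy

$$\Sigma o_n\equiv3\sigma\quad(n<N-1),\qquad \Sigma o_{N-1}\equiv3\sigma+1\pmod 3. \tag{5.1}$$

Then the composition of the maps $s\mapsto M_nE(s)+o_n$, each defined on $I^3$, is reachable.

*Proof.* Take a rotation $M$ close to $M_*$. Perform $N$ excursions and passages, followed by four more iterates. By Lemma 4.2 these can be made arbitrarily close, on prescribed compact complex sets, to steps $s\mapsto\tilde M_nE(s)+w_n$. Here $(\tilde M_n,w_n)=(M,w)$, except that the last pair is $(PM,\,Pw+(0,0,1))$.

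Choose integer vectors $k_n\in\Omega$ with $k_N=k_0$, and use $s-k_n$ as the coordinate before step $n$. That step becomes

$$s\mapsto\tilde M_nE(s)+(\tilde M_nk_n+w_n-k_{n+1}).$$

By (5.1), the component of its offset along $\mathbf 1$ agrees with that of $o_n$ modulo $\mathbb Z\mathbf 1$. Let $c_n\in\mathbb C$ be the planar component of $w_n-o_n$ at $M=M_*$. It remains to find $M\to M_*$ and $k_n$ such that

$$k_{n+1}-\tilde M_nk_n\to c_n. \tag{5.2}$$

The number $\lambda_*$ is a primitive $3N$-th root of unity, so it has degree $N$ over $\mathbb Q(\omega)$. We claim that the homomorphism

$$\Omega\to(\mathbb C/\Omega)^{N-1},\qquad k\mapsto(\lambda_*^nk)_{1\le n<N}$$

has dense image. A character trivial on the image gives elements $\mu_n$ of the dual lattice $\Omega^*\subset\mathbb Q(\omega)$ with $\sum_{n=1}^{N-1}\mu_n\lambda_*^n\in\Omega^*$. Linear independence forces all $\mu_n$ to vanish, which proves the claim.

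By compactness, the preimage of any nonempty open set is relatively dense in $\Omega$. It therefore contains arbitrarily large $k$ with direction arbitrarily close to any prescribed one.

Define $r_0=0$ and $r_{n+1}=M_nr_n+c_n$. We can now choose $k\to\infty$ in $\Omega$ and real $\vartheta=O(1/|k|)$ such that

$$iN\vartheta k\to-r_N,\qquad \lambda_*^nk\to\tfrac nN\lambda_*^nr_N-r_n\pmod\Omega\quad(1\le n<N).$$

Let $M$ act as $\lambda=\lambda_*e^{i\vartheta}$. Then

$$\lambda^nk+r_n=\lambda_*^nk-\tfrac nN\lambda_*^nr_N+r_n+o(1)$$

is within $o(1)$ of a lattice point $k_n$. Put $k_0=k_N=k$. This gives (5.2) for $n<N-1$. It also holds for the last step, because $\bar\omega\lambda^Nk+r_N=e^{iN\vartheta}k+r_N=k+o(1)$.

Finally, fix $k$ and $M$ giving the desired accuracy, and then apply Lemma 4.2. ∎

For $v\in\mathbb R^3$ let $v^2$ denote the vector of squared entries.

**Proposition 5.2.** Let $R_1,\dots,R_j$ be rotations whose product is the identity. Let $c_i>0$ and $p_i\in\mathbb R^3$. Then the composition of the maps $v\mapsto c_iR_iv^2+p_i$ is reachable.

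*Proof.* Represent $R_1,\dots,R_{j-1},P^{-1}R_j$ by positive angles $\theta_i$. Their sum is $2\pi(3J+1)/3$ for some integer $J$. For a large power $N$ of $3$, divide the $N$ steps of Lemma 5.1 into consecutive blocks of lengths $\ell_i\ge2$, with $\ell_i/N\to\theta_i/\sum\theta_k$. The product of the $M_n$ over block $i$ tends to $R_i$. It therefore suffices to fix $N$ and assume that these products equal $R_i$.

Let $d>0$ be small, and put $\sigma=s_*+d-E(s_c)$ and $\kappa_0=E''(s_c)/2$. Define real scales $\rho_i$, with indices taken cyclically, by

$$c_i\rho_{i+1}=\kappa_0\rho_i^2\,(-C_*/d^2)^{\ell_i-1}. \tag{5.3}$$

These equations determine the signs of the $\rho_i$. For the moduli they form a contracting linear system expressing $\log|\rho_i|$ through $\log|\rho_{i+1}|$. Its solution has $\rho_i\to0$ as $d\to0$.

In block $i$ we prescribe the path

$$s_c\mathbf 1\;\to\;x_1\to\dots\to x_{\ell_i-1}\;\to\;s_c\mathbf 1+\rho_{i+1}p_i,\qquad x_k=s_*\mathbf 1+d\,(1+t_k,\,1-t_k,\,1).$$

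This path determines the offsets $o_n$. For the first step, (5.1) holds by the choice of $\sigma$. For each later step, (5.1) prescribes $\Sigma E(x_k)$ modulo $3$, by a value that does not depend on any of the $t_k$. By (4.1),

$$d\,\Sigma E(x_k)\to C_*\Bigl(\frac1{1+t_k}+\frac1{1-t_k}+1\Bigr)$$

uniformly for small $t_k$. The limit is not constant on any interval. By the intermediate value theorem, the prescribed residue is attained for some $t_k=o(1)$.

Start the block at $s_c\mathbf 1+\rho_iv$, with $v$ in a compact subset of $\mathbb C^3$. The first step produces the deviation $\kappa_0\rho_i^2M_*(v^2+o(1))$ from $x_1$.

By (5.3), the deviation at each $x_k$ is $O(|\rho_{i+1}|d^2)=o(d)$. On this scale (4.1) and Cauchy's estimates give $E'=-(C_*+o(1))/d^2$ in each entry. The block therefore ends at

$$s_c\mathbf 1+\rho_{i+1}\bigl(c_iR_iv^2+p_i+o(1)\bigr).$$

Apply Lemma 5.1 and let $d\to0$. ∎

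**Proposition 5.3.** Every finite composition of smooth diffeomorphisms of $\mathbb R^3$ and folds is reachable.

*Proof.* Call a *word* a composition of maps $v\mapsto cR(v+p')^2+p$, with $c>0$, whose rotations multiply to the identity. Each inner translation can be absorbed into the preceding map, and the first one by a conjugacy. So words are reachable by Proposition 5.2.

Let $\mathcal S$ be the class of maps, defined on open sets, that are $C^\infty$ limits of words on compact subsets. It is closed under composition and limits, and its members are reachable.

*Affine maps.* For an invertible diagonal matrix $D$, take $p'=D\mathbf 1/(2c)$. Then

$$cR(v+p')^2-cRp'^2=RDv+cRv^2\to RDv\qquad(c\to0).$$

So $\mathcal S$ contains the translations and all matrices $RDR^{-1}$.

Consider the closed subgroup of $GL_3(\mathbb R)$ generated by these matrices. Its Lie algebra contains the diagonal matrices, so it is spanned by them and by some elementary matrices. It also contains $R\,\mathrm{diag}(1,0,0)R^{-1}$, which has no zero entry for a suitable $R$. Hence it is the full matrix algebra. Since reflections are included, $\mathcal S$ contains all invertible affine maps.

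*The fold.* The map $v\mapsto v^2$ is a word, and $((y+T)^2-T^2)/(2T)\to y$ as $T\to\infty$. Applying this in two entries gives $Q\in\mathcal S$.

*Diffeomorphisms.* Let $\mathfrak g$ be the set of polynomial vector fields whose flow maps all belong to $\mathcal S$ on their domains. By the product and commutator formulas for flows, $\mathfrak g$ is a Lie algebra. It contains the affine fields and is invariant under affine changes of coordinates.

For $t\ne0$, the map $(x+tx^2,y,z)$ is a composition of $Q$ with affine maps. Euler's method therefore gives $x^2\partial_x\in\mathfrak g$. The identities

$$[x^2\partial_x,x^k\partial_y]=kx^{k+1}\partial_y,\qquad [x^k\partial_y,y^2\partial_y]=2x^ky\,\partial_y,\qquad [x^k\partial_y,y\partial_x]=x^k\partial_x-kx^{k-1}y\,\partial_y$$

show that $\mathfrak g$ contains $x^k\partial_y$ and $x^k\partial_x$ for all $k$. Hence it contains every power of a linear form times a constant vector. These fields span all polynomial vector fields.

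An orientation-preserving diffeomorphism of $\mathbb R^3$ is isotopic to the identity, so it is the time-one map of a time-dependent vector field. On compact sets, approximate this field by polynomial fields that are piecewise constant in time. The diffeomorphism thus belongs to $\mathcal S$. Composing with a reflection covers the other orientation. ∎

**Proof of Theorem 2.1.** First let $a_0\in\mathcal M_q$ have $m\ne0$, and suppose that the conclusion fails at $a_0$ along a sequence $b_i\to0$.

By Proposition 5.3 there is $\varepsilon_0>0$ such that, for each $(\beta,\gamma)\in\mathcal L$ with $0<|\gamma|<\varepsilon_0$, some $G_{a',\beta,\gamma}$ with $a'>0$ realizes $\mathcal U$. By Proposition 3.2, one of these maps is a limit of renormalized iterates of $F_{a_i,b_i}$, along a subsequence with $a_i\to a_0$.

Realizing $\mathcal U$ is an open condition on finitely many iterates. So $F_{a,b_i}$ realizes $\mathcal U$ for large $i$ and all $a$ near $a_i$, a contradiction.

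By Lemma 3.1 and compactness, finitely many such $a_0$ are $\eta/2$-dense in $\mathcal M$. Apply the result to each of them with $\eta/2$. ∎

To obtain hyperchaos, it remains to find one composition of diffeomorphisms and folds for which it is robust.

## 6 From a folded solenoid to hyperchaotic attractors

Let $\mathcal T=(\mathbb R/2\pi\mathbb Z)\times\{w\in\mathbb R^2:|w|\le\frac12\}$. Let $L\ll N$ be large powers of $2$, and put

$$\epsilon=\frac1{4N},\qquad K=4LN,\qquad \zeta(\theta)=\tfrac14(\cos\theta,\sin\theta).$$

Let $T$ apply the Chebyshev polynomial $T_K(X)=\cos(K\arccos X)$ to both entries of a planar vector. Let $O_\theta$ be the planar rotation through $\theta$. For an integer $\mu$ with $|\mu|\le N$, define

$$\Gamma_0(\theta,w)=\bigl(N\theta,\ \zeta(\theta)+\epsilon\,O_{\mu\theta}\,T(w+\zeta(\theta))\bigr).$$

This map sends $\mathcal T$ into its interior. Embed solid tori in $\mathbb R^3$ by

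$$(\theta,X,Y)\mapsto\bigl((3+Y)\cos\theta,\ (3+Y)\sin\theta,\ X\bigr).$$

**Lemma 6.1.** For a suitable $\mu$, the map $\Gamma_0$ is the restriction of a composition of copies of $(x,y,z)\mapsto(x,y,2z^2-1)$ and of diffeomorphisms supported in a fixed vertical cylinder. The pattern of the composition depends only on $K$.

*Proof.* By isotopy extension, the fibre translation by $\zeta$ and the fibre rotations through $\pm\pi/2$ extend to such diffeomorphisms. The polynomial $T_K$ is an iterate of $2z^2-1$. Applying it once directly and once between two opposite quarter turns gives $T$.

It remains to treat $(\theta,w)\mapsto(N\theta,\zeta(\theta)+\epsilon O_{\mu\theta}w)$ on $|w|\le\frac32$. This is an orientation-preserving embedding, since its $N$ strands have centres at least $1/N$ apart and radius $3/(8N)$.

Its core is the $(N,1)$ torus knot, which is unknotted. For $\mu=0$ the framing has self-linking number $\pm(N-1)$, and the twist changes this number by $\pm\mu$. Choose $\mu$ to make it zero. The embedding is then isotopic to the inclusion inside the cylinder, and isotopy extension applies. ∎

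We use the following theorem of Alves, Bonatti and Viana [6, Theorem C]. Let $g$ be a $C^2$ map of a compact trapping region, with critical set $\mathcal C$. Assume that $\|Dg^{-1}\|$ and the local Lipschitz constants of $\log\|Dg^{-1}\|$ and $\log|\det Dg|$ are bounded by a constant times a negative power of $\operatorname{dist}(\cdot,\mathcal C)$. Assume that for almost every $z$,

$$\limsup_n\frac1n\sum_{i<n}\log\|Dg(g^iz)^{-1}\|<0. \tag{6.1}$$

Assume also *slow recurrence*: the upper time average of $-\log\operatorname{dist}(g^iz,\mathcal C)$, counting only visits within distance $\delta$ of $\mathcal C$, tends to zero with $\delta$, uniformly for almost every $z$. Then almost every point lies in the basin of an ergodic absolutely continuous invariant probability measure.

For real-analytic $g$ with $\det Dg\not\equiv0$, the first assumption follows from the Łojasiewicz inequality.

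**Proposition 6.2.** Let $L$ be large, and let $N$ be large in terms of $L$. Every real-analytic map $g$ sufficiently $C^6$-close to $\Gamma_0$ on $\mathcal T$ satisfies (6.1) and slow recurrence almost everywhere. Its resulting measures are hyperchaotic, with largest exponent in $[\log(N-1),\log(3N/2)]$.

*Proof.* Constants $C,C_1,C_2$ are absolute. Constants $C'$ may depend on $L$ and $N$.

*Step 1: invariant curves.* Call a graph $w=w(\theta)$ in $\mathcal T$ *admissible* if it is defined over an interval of length between $2\pi$ and $4\pi$, and $|w^{(j)}|\le1/20$ for $1\le j\le5$.

On $[-\frac34,\frac34]$ we have $|T_K^{(j)}|\le CK^j$. Along an admissible curve, the fibre component of $\Gamma_0$ therefore has $j$-th derivative at most $CLK^{j-1}$. With respect to the new angle $N\theta$, this is at most $CL^j/N$, which is less than $1/40$ for large $N$.

Hence, for $g$ close to $\Gamma_0$, the image of an admissible curve can be cut into admissible curves. The angle map has derivative at least $N-1$ and second derivative at most $1$ in modulus. By the usual distortion estimate, the image of Lebesgue measure under any iterate has density varying by a factor at most $2$ on each resulting piece.

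*Step 2: the determinant.* Put $\Delta=\det Dg/(NL^2)$. The first column of $Dg$ is $(N,0,0)+O(L)$, and the other columns are $O(L)$. So its two largest singular values are at most $N+CL$ and $CL$, and

$$\|Dg^{-1}\|\le \frac{C}{L|\Delta|}. \tag{6.2}$$

For $g=\Gamma_0$, write $w+\zeta(\theta)=(\cos\Theta_1,\cos\Theta_2)$. Then

$$\Delta=\frac{\sin K\Theta_1\,\sin K\Theta_2}{\sin\Theta_1\,\sin\Theta_2}.$$

Along an admissible curve, each entry $X$ of $w+\zeta$ satisfies $|X'|+|X''|\ge1/8$. So each $\Theta=\Theta_i$ is bounded in $C^3$ and satisfies $|\Theta'|+|\Theta''|\ge1/C$.

Split the interval into boundedly many pieces on which $\Theta$ is monotone and either $|\Theta'|$ or $|\Theta''|$ is bounded below. The image of Lebesgue measure under $\Theta$ then has a density bounded by a sum of boundedly many terms $C|y-y_k|^{-1/2}$. This density is bounded in $L^{3/2}$. Hölder's inequality gives

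$$|\{\theta:|\sin K\Theta|<t\}|\le Ct^{1/3},$$

uniformly in $K$. Therefore $\int\log^+(1/|\Delta|)\,d\theta\le C_1$ for $\Gamma_0$.

The zeros of $\Delta$ along admissible curves have order at most $4$, and the same is true along their $C^4$ limits. By compactness, $\sum_{j\le4}|\partial_\theta^j\Delta|$ is bounded below by a positive constant. This bound persists for nearby $g$, and the fifth derivative stays bounded. The standard sublevel estimate gives

$$|\{\theta:|\Delta|<t\}|\le C't^{1/4}. \tag{6.3}$$

Put $\phi_t=\log^+(t/|\Delta|)$. Let $I(t)$ be the supremum of $\int\phi_t\,d\theta$ over admissible curves. By (6.3), $I(t)\to0$ as $t\to0$. The estimate (6.3) also gives uniform integrability, so $I(1)\le C_2:=C_1+1$ when $g$ is close enough to $\Gamma_0$.

*Step 3: time averages.* Fix a horizontal circle with normalized Lebesgue measure. Let $\mathcal F_i$ be its nested partitions into intervals that $g^i$ maps onto admissible curves. Put $Z_i=\phi_t\circ g^i$. Step 1 gives

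$$\mathbb E[Z_i\mid\mathcal F_i]\le I(t).$$

Truncate $\phi_t$ at height $k/2$. By (6.3), this changes $Z_i$ by an exponentially small amount in $L^2$. The truncated function has Lipschitz constant $O(e^{k/2})$, while the $g^i$-images of the atoms of $\mathcal F_{i+k}$ have length $O(2^{-k})$. Hence $\|Z_i-\mathbb E[Z_i\mid\mathcal F_{i+k}]\|_2$ decays exponentially in $k$, uniformly in $i$.

The variables $Z_i-\mathbb E[Z_i\mid\mathcal F_i]$ are thus centred, bounded in $L^2$, and have exponentially decaying correlations. They obey the strong law of large numbers. By Fubini's theorem, for almost every $z\in\mathcal T$,

$$\limsup_n\frac1n\sum_{i<n}\phi_t(g^iz)\le I(t). \tag{6.4}$$

*Step 4: conclusion.* By (6.2) and (6.4) with $t=1$, the left side of (6.1) is at most $\log(C/L)+C_2$. This is negative for large $L$.

Next, $|\Delta|\le C'\operatorname{dist}(\cdot,\mathcal C)$. Within distance $\delta$ of $\mathcal C$, it follows that $-\log\operatorname{dist}(\cdot,\mathcal C)\le2\phi_t$ with $t=C'\sqrt\delta$. So (6.4) gives slow recurrence.

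The theorem of [6] now applies. Its measures are absolutely continuous, so (6.1) holds at their typical points and all three exponents are positive. The bounds on the largest exponent follow from Step 1 and $\|Dg\|\le N+CL$. ∎

**Proof of Theorem 2.2.** Take $\ell$ copies of the model with the same $K$ and distinct values of $N$. For example, use $(2^iL,2^{-i}N)$ for $1\le i\le\ell$, with $L$ and then $N$ large. Place them in disjoint vertical cylinders. By Lemma 6.1, they are restrictions of a single composition $\Gamma$ of diffeomorphisms and folds.

Apply Theorem 2.1 to a small neighbourhood of $\Gamma$. We obtain an analytic renormalized iterate $h^{-1}F_{a,b}^nh$ that satisfies Proposition 6.2 on each solid torus.

Transport its measures by $h$ and average over the first $n$ iterates of $F_{a,b}$. The resulting measures are invariant and ergodic. They are absolutely continuous because $\det DF_{a,b}$ vanishes only on a plane. Their exponents are those of the renormalized iterate divided by $n$.

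Measures from different tori have different largest exponents, so they are distinct. This proves property 1.

Property 2 holds on the images under $h$ of the interiors of the tori. Along multiples of $n$ it follows from (6.1). It extends to all times because $DF_{a,b}$ is bounded along these orbits. All the conditions used are open in $(a,b)$. ∎

Finally, we show that no such measures occur before the period-doubling cascade is complete, in the limit of weak coupling.

## 7 From period doubling to the onset of hyperchaos

**Proof of Theorem 2.3.** Since $a_\infty\in\mathcal M$, Theorem 2.2 gives $\limsup_{b\to0}a_{\rm h}(b)\le a_\infty$.

For the reverse inequality, suppose that $b_i\to0$, that $\sup_i a_i<a_\infty$, and that $F_{a_i,b_i}$ has a hyperchaotic measure $\mu_i$. Integrating the recurrence gives

$$a_i=\int\bigl(u_0^2+(1-b_i)u_0\bigr)\,d\mu_i\ge-\tfrac14(1-b_i)^2 .$$

We may therefore assume that $a_i\to a_0<a_\infty$.

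The maximum $U$ of $|u_0|$ on the support of $\mu_i$ satisfies $U^2\le|a_i|+(1+|b_i|)U$. So the supports are uniformly bounded. Along a subsequence they converge, in the Hausdorff metric, to a compact invariant set $Z$ of $F_{a_0,0}$. Each support is transitive, so $Z$ is internally chain transitive.

Since $F_{a_0,0}^3$ is a product, the coordinates of points of $Z$ are chain recurrent for $f_{a_0}$ on its invariant interval. For $a_0<a_\infty$ this map has finitely many periodic points. By the theorem of Block and Franke [22], if the periodic points of an interval map form a closed set, they are its only chain recurrent points. Hence $Z$ is finite, and so it is a single periodic orbit.

Suppose first that $Z$ meets the critical plane $u_0=0$. Near $Z$ the Jacobian over one period then has modulus less than $1$. So for large $i$ the exponents of $\mu_i$ have negative sum.

Otherwise, for large $i$, the map $F=F_{a_i,b_i}$ is a diffeomorphism from a neighbourhood of $Z$ onto its image. The density $\rho$ of $\mu_i$ then satisfies $\rho(Fz)\,|\det DF(z)|=\rho(z)$ for $\mu_i$-almost every $z$. Thus

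$$\log|\det DF^n(z)|=\log\rho(z)-\log\rho(F^nz).$$

By Poincaré recurrence the right side is bounded along a subsequence, so the exponents have sum zero.

Both cases contradict hyperchaos. ∎

## Conclusions

We have proved that three positive Lyapunov exponents occur robustly, for typical initial points in an open set, at every sufficiently small nonzero value of the coupling $a_1$ in the map of [2]. The corresponding parameter intervals approach every point of $\mathcal M$, and their lower limit tends to the Feigenbaum parameter. The number of coexisting hyperchaotic measures becomes unbounded as the coupling vanishes. By Theorem 2.1, any other behaviour that is robust near some composition of diffeomorphisms and folds also occurs in each of these diagrams. Stable cycles and hyperbolic solenoids are examples.

The attractors constructed here have long periods and small components, and the bound $b_0$ is not explicit. We have not proved that the large cube-shaped attractor seen in [2] carries a hyperchaotic measure. Windows of period divisible by three are not covered either, because the returns in §3 must permute the three subsequences. It also remains open whether infinitely many hyperchaotic measures can coexist at one parameter value.

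## References

1. O. E. Rössler, An equation for hyperchaos, *Phys. Lett. A* 71 (1979).
2. S. S. Muni, Pathways to hyperchaos in a three-dimensional quadratic map, arXiv:2406.08317.
3. C. Ren, J. Zhou and C. Liu, Chaos control of a multi-dimensional chaotic mapping system by modified stability transformation method, *J. Vibroengineering* 19 (2017).
4. A. Shykhmamedov, E. Karatetskaia, A. Kazakov and N. Stankevich, Scenarios for the creation of hyperchaotic attractors in 3D maps, *Nonlinearity* 36 (2023).
5. M. Viana, Multidimensional nonhyperbolic attractors, *Publ. Math. IHÉS* 85 (1997).
6. J. F. Alves, C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, *Invent. Math.* 140 (2000).
7. J. Buzzi, Dimensional entropies and semi-uniform hyperbolicity, in *New Trends in Mathematical Physics*, Springer, 2009.
8. A. Pumariño and J. C. Tatjer, Dynamics near homoclinic bifurcations of three-dimensional dissipative diffeomorphisms, *Nonlinearity* 19 (2006).
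9. D. Turaev, Maps close to identity and universal maps in the Newhouse domain, *Comm. Math. Phys.* 335 (2015).
10. D. Mints and D. Turaev, High order tangencies, paratangencies, and universal dynamics, arXiv:2611.29561.
11. P. Berger, N. Gourmelon and M. Helfter, Every diffeomorphism is a total renormalization of a close to identity map, arXiv:2210.09064.
12. P. Lavaurs, *Systèmes dynamiques holomorphes: explosion de points périodiques paraboliques*, thesis, Orsay, 1989.
13. F. Bianchi, Parabolic implosion for endomorphisms of $\mathbb C^2$, arXiv:1607.08104.
14. M. Astorg and F. Bianchi, Non-autonomous parabolic implosion, arXiv:2603.27686.
15. E. Andersén and L. Lempert, On the group of holomorphic automorphisms of $\mathbb C^n$, *Invent. Math.* 110 (1992).
16. D. Dolgopyat, Limit theorems for partially hyperbolic systems, *Trans. Amer. Math. Soc.* 356 (2004).
17. W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
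18. J. Graczyk and G. Świątek, Generic hyperbolicity in the logistic family, *Ann. of Math.* 146 (1997); M. Lyubich, Dynamics of quadratic polynomials I–II, *Acta Math.* 178 (1997).
19. A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. d'Orsay, 1984–85.
20. G. Levin, On an analytic approach to the Fatou conjecture, *Fund. Math.* 171 (2002).
21. T. Bousch, *Sur quelques problèmes de dynamique holomorphe*, thesis, Orsay, 1992.
22. L. Block and J. E. Franke, The chain recurrent set for maps of the interval, *Proc. Amer. Math. Soc.* 87 (1983).
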